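\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\sect}[2]{\vspace{0.45cm}\noindent{\bf #1.} {\bf {\em #2.}}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{An explicit repetitive, non-rectifiable Delone set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A subset $\mD$ of $\RR^d$ is a {\em Delone set} if the distances between its
points are bounded away from zero and, for some $\varrho>0$, every point of
$\RR^d$ lies within distance $\varrho$ of $\mD$. It is {\em repetitive} if for
each $r$ there is $R$ such that the contents of any ball of radius $r$
reappear, up to translation, in every ball of radius $R$. It is
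{\em rectifiable} if there are $L\geq 1$ and a bijection $f\colon\mD\to\ZZ^d$
that is $L$-bi-Lipschitz, meaning that
$$L^{-1}\|x-y\|\leq\|f(x)-f(y)\|\leq L\|x-y\|\qquad\mbox{for all } x,y\in\mD.$$

Answering a question of Furstenberg and Gromov, Burago and Kleiner \cite{BK} and
McMullen \cite{McM} proved that non-rectifiable Delone sets exist in every
dimension $d\geq2$; see \cite{SS} for a survey. Enough order rules them out:
Aliste-Prieto, Coronel and Gambaudo \cite{ACG} showed that $\mD$ is rectifiable
whenever $R$ can be chosen linear in $r$. Cortez and Navas \cite{CN} then found
that repetitivity alone does not suffice, even if one also asks that the
translation action on the closure of the orbit of $\mD$ (in the Chabauty
topology) have a single invariant probability measure. The purpose of this note
is to give a short, self-contained proof of their theorem.

\vspace{0.4cm}

\noindent{\bf Main Theorem.} {\em In every dimension $d\geq2$, some Delone set
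$\mD\subset\ZZ^d$ is repetitive and non-rectifiable, and has an orbit closure on
which $\RR^d$ acts in a uniquely ergodic way.}

\vspace{0.4cm}

The example is given by a formula. Put $q_n:=8^n\,n!$ for $n\geq0$. For
$y\in\ZZ$, let $\ell(y)$ be the least $n\geq0$ such that $\lfloor y/q_n\rfloor$
is congruent to $0$ or $-1$ modulo $8(n+1)$. We will show that the theorem holds
for
\begin{equation}\label{the-set}
\mD:=\big\{x\in\ZZ^d:\ \lfloor x_1/q_{\ell(x_2)}\rfloor\mbox{ is even}\big\}.
\end{equation}

The guiding idea is due to Burago and Kleiner: next to a segment that it
stretches almost maximally, a map has almost constant increments, and this is
incompatible with a row of cubes of alternating densities. Cortez and Navas
discretize the argument of \cite{BK}, iterate it to build patches that exclude
one Lipschitz constant at a time, and mix these patches to get unique
ergodicity. Bhat and Dymond \cite{BD} obtain repetitive examples with nearly
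optimal $R$ (a matter we do not pursue), taking as input a density that is not a
bi-Lipschitz Jacobian. Haynes \cite{Ha} has recently built a planar
non-rectifiable cut-and-project set. Like ours, his set is made of strips whose
density contrast tends to zero; his proof uses nested configurations of
stretched pairs and winding numbers.

Here, three things are done differently. First, a single variance computation
replaces both the search for regular squares and the iteration on stretched
pairs. (The pigeonholing of scales that precedes it is familiar from
quantitative differentiation \cite{BJLPS}.) Second, to compare the numbers of
points in two cubes, we pull back a translation of $\ZZ^d$ by $f$. This gives a
permutation of $\mD$, as for the translation-like actions of Whyte \cite{Wh},
and we merely count; no curves, areas or limit maps are involved. Third, the set
(\ref{the-set}) is a regular Toeplitz configuration in the spirit of Jacobs and
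Keane \cite{JK}, so repetitivity and unique ergodicity need no further
construction.

Cortez and Navas also prescribe the set of invariant measures, which is always
a (metrizable) Choquet simplex. In the last section we recover this result by
writing a sequence of symbols on the rows of $\mD$. The sequence is supplied by
a realization theorem for one-dimensional subshifts from \cite{CP}, which is
unrelated to rectifiability and is not used for the Main Theorem.

\vspace{0.4cm}

\noindent{\bf Main Theorem (extended).} {\em Let $d\geq2$, and let $\mK$ be a
Choquet simplex. Some repetitive, non-rectifiable Delone set contained in
$\ZZ^d$ has an orbit closure whose set of $\RR^d$-invariant probability measures
is affinely homeomorphic to $\mK$.}


\sect{I}{Maximal stretching yields almost constant increments}
We write $e_1,\ldots,e_d$ for the standard basis, $\|\cdot\|$ for the Euclidean
norm, and $\langle\varphi\rangle_A$ for the average of a function $\varphi$ over
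a finite set $A$. The {\em cube} of side $m$ and corner $a\in\ZZ^d$ is the set
$a+\{0,\ldots,m-1\}^d$. A {\em test cube of order $n$} is a cube of side $q_n$
whose corner lies in $2q_n\ZZ\times q_{n+1}\ZZ^{d-1}$. Notice that $q_0=1$ and
$q_{n+1}=8(n+1)q_n$.

\begin{lem}\label{increments}
{\em Let $F\colon\ZZ^d\to\ZZ^d$ be $\Lambda$-Lipschitz, and put
$C_1:=2+\sqrt d\,\Lambda^2$. For infinitely many $n$, there are a test cube $Q$
of order $n$ and a vector $v\in\RR^d$ such that}
$$\frac1{|Q|}\sum_{x\in Q}\big\|F(x+q_ne_1)-F(x)-v\big\|^2
\leq\frac{C_1}{n}\,q_n^2.$$
\end{lem}

\begin{proof}
Let
$$\Delta_n(x):=\frac{F(x+q_ne_1)-F(x)}{q_n},\qquad
\lambda_n:=\max_{x\in\ZZ^d}\|\Delta_n(x)\|\leq\Lambda.$$
The maximum exists because $\Delta_n$ takes finitely many values. For $k\geq n$,
telescoping gives
\begin{equation}\label{telescope}
\Delta_k(x)=\frac{q_n}{q_k}\sum_{0\leq j<q_k/q_n}\Delta_n(x+jq_ne_1).
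\end{equation}
Hence $(\lambda_n)$ is non-increasing, and the series
$\sum(\lambda_n^2-\lambda_{n+2}^2)$ converges. Since $\sum1/n$ does not, there
are infinitely many $n\geq1$ for which
\begin{equation}\label{good-scale}
\lambda_n^2-\lambda_{n+2}^2\leq\frac1n.
\end{equation}

Fix such an $n$ and a point $a$ with $\|\Delta_{n+2}(a)\|=\lambda_{n+2}$. Round
each coordinate of $a$ down to a multiple of $q_{n+1}$, and let $Q_0$ be the
cube of side $q_n$ with this corner. Put $u:=\langle\Delta_{n+2}\rangle_{Q_0}$.
All points of $Q_0$ lie within $\sqrt d\,q_{n+1}$ of $a$, and $\Delta_{n+2}$ is
$(2\Lambda/q_{n+2})$-Lipschitz. Thus
$\|u-\Delta_{n+2}(a)\|\leq\sqrt d\,\Lambda/(4n)$, and since
$\|u\|\leq\lambda_{n+2}\leq\Lambda$,
\begin{equation}\label{rounding}
\lambda_{n+2}^2-\|u\|^2\leq\frac{\sqrt d\,\Lambda^2}{2n}.
\end{equation}

Let $B$ be the union of the cubes $Q_j:=Q_0+jq_ne_1$, where
$0\leq j<q_{n+2}/q_n$. By (\ref{telescope}), the average of $\Delta_n$ over $B$
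equals $u$. Therefore, by (\ref{good-scale}) and (\ref{rounding}),
$$\big\langle\|\Delta_n-u\|^2\big\rangle_B
=\big\langle\|\Delta_n\|^2\big\rangle_B-\|u\|^2
\leq\lambda_n^2-\|u\|^2\leq\frac{C_1}{2n}.$$
The cubes $Q_j$ with $j$ even are test cubes of order $n$, and they fill half of
$B$. On one of them, the average of $\|\Delta_n-u\|^2$ is therefore at most
$C_1/n$. Take this cube as $Q$, and let $v:=q_nu$.
\end{proof}


\sect{II}{Almost constant increments balance neighboring cubes}
Let $\mE\subset\ZZ^d$ be a Delone set, and let $f\colon\mE\to\ZZ^d$ be an
$L$-bi-Lipschitz bijection. For each $x\in\ZZ^d$, choose a point $\bar x$ of
$\mE$ nearest to $x$, so that $\|\bar x-x\|\leq\varrho$, and put
$F(x):=f(\bar x)$. The map $F\colon\ZZ^d\to\ZZ^d$ extends $f$ and is
$L(1+2\varrho)$-Lipschitz.

\begin{lem}\label{counting}
{\em There is $C_2=C_2(d,L,\varrho)$ with the following property. If a cube $Q$
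of side $m$, a vector $v\in\RR^d$ and a number $\varepsilon\in[1/m,1]$ satisfy
$$\frac1{|Q|}\sum_{x\in Q}\big\|F(x+me_1)-F(x)-v\big\|^2\leq\varepsilon^3m^2,$$
then $|\mE\cap Q|-|\mE\cap(Q+me_1)|\leq C_2\,\varepsilon\,|Q|$.}
\end{lem}

\begin{proof}
Choose $w\in\ZZ^d$ with $\|w-v\|\leq\sqrt d$. Since $f$ is a bijection onto
$\ZZ^d$, the formula
$$T(x):=f^{-1}\big(f(x)+w\big)$$
defines a permutation of $\mE$. By Chebyshev's inequality, all but at most
$\varepsilon|Q|$ points $x\in\mE\cap Q$ satisfy
$\|F(x+me_1)-f(x)-v\|\leq\varepsilon m$. For such a point, writing $y:=x+me_1$,
we have
$$\|T(x)-y\|\leq\|T(x)-\bar y\|+\varrho
\leq L\big\|f(x)+w-F(y)\big\|+\varrho\leq A\varepsilon m,$$
where $A:=L(1+\sqrt d)+\varrho$. So $T(x)$ lies either in $Q+me_1$ or in the
shell of width $A\varepsilon m$ around this cube. The shell has at most
$(m+2A\varepsilon m)^d-m^d\leq\big((1+2A)^d-1\big)\varepsilon|Q|$ integer
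points. As $T$ is injective, the claim follows with $C_2:=(1+2A)^d$.
\end{proof}

Together, the two lemmas give an obstruction to rectifiability.

\begin{prop}\label{criterion}
{\em If a Delone set $\mE\subset\ZZ^d$ is rectifiable, then there is a constant
$C$ such that, for infinitely many $n$, some test cube $Q$ of order $n$
satisfies}
$$|\mE\cap Q|-|\mE\cap(Q+q_ne_1)|\leq C\,n^{-1/3}\,|Q|.$$
\end{prop}

\begin{proof}
Apply Lemma \ref{increments} to $F$, and then Lemma \ref{counting} with $m:=q_n$
and $\varepsilon:=(C_1/n)^{1/3}$, which lies in $[1/m,1]$ when $n$ is large.
\end{proof}


\sect{III}{The set $\mD$ is repetitive and non-rectifiable}
Let $c_n(y)\in\{0,\ldots,8n+7\}$ be the remainder of $\lfloor y/q_n\rfloor$
modulo $8(n+1)$. These are the digits of $y$ in a mixed base, and the
{\em level} $\ell(y)$ is the position of the first digit that takes one of its
two extreme values. The level is finite, because $\lfloor y/q_n\rfloor$ equals
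$0$ or $-1$ for large $n$.

The digits $c_0(y),\ldots,c_{n-1}(y)$ depend only on $y$ modulo $q_n$, and each
possible list of them occurs once per period. Hence the set
$\{y:\ell(y)\geq n\}$ is $q_n$-periodic, and its proportion among any $q_n$
consecutive integers is
$$h_n:=\prod_{k=1}^n\Big(1-\frac1{4k}\Big).$$
Applying $1-\frac1k\leq\big(1-\frac1{4k}\big)^4$ for $k\geq2$ and
$1-\frac1{4k}\leq e^{-1/(4k)}$ for $k\geq1$, we get
\begin{equation}\label{size}
\frac34\,n^{-1/4}\leq h_n\leq n^{-1/4}\qquad(n\geq1).
\end{equation}
The lower bound will give non-rectifiability, and the upper bound unique
ergodicity.

A {\em row} is a line of $\ZZ^d$ parallel to $e_1$; its level is $\ell(x_2)$,
where $x$ is any of its points. On a row of level $k$, the set (\ref{the-set})
alternates $q_k$ occupied sites with $q_k$ empty ones. If $\ell(x_2)<n$ and
$z\in q_n\ZZ^d$, then $\ell(x_2+z_2)=\ell(x_2)$ and $2q_{\ell(x_2)}$ divides
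$z_1$. Thus,
\begin{equation}\label{periodic}
x\in\mD\iff x+z\in\mD\qquad\mbox{whenever }\ell(x_2)<n
\mbox{ and } z\in q_n\ZZ^d.
\end{equation}

\begin{lem}\label{repetitive}
{\em The set $\mD$ is a repetitive Delone set.}
\end{lem}

\begin{proof}
Multiples of $8$ have level $0$, so
$2\ZZ\times8\ZZ\times\ZZ^{d-2}\subset\mD\subset\ZZ^d$, and $\mD$ is a Delone
set. Given a ball of radius $r$, take $n$ larger than the levels of the finitely
many rows that meet it. By (\ref{periodic}), the contents of the ball reappear
under all translations in $q_n\ZZ^d$, hence in every ball of radius
$r+\sqrt d\,q_n$. Up to translation, balls of radius $r$ have only finitely many
possible contents, so a single $R$ works for all of them.
\end{proof}

\begin{lem}\label{non-rectifiable}
{\em The set $\mD$ is not rectifiable.}
\end{lem}

\begin{proof}
Let $Q$ be a test cube of order $n$, and let $x\in Q$. Then
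$\lfloor x_1/q_n\rfloor$ is even and $c_n(x_2)=0$; in particular,
$\ell(x_2)\leq n$. If $\ell(x_2)<n$, then by (\ref{periodic}) the points $x$ and
$x+q_ne_1$ are both in $\mD$ or both outside it. If $\ell(x_2)=n$, then
$x\in\mD$ and $x+q_ne_1\notin\mD$ (see Figure 1). The second case occurs for a
proportion $h_n$ of the points of $Q$. Hence
$$|\mD\cap Q|-|\mD\cap(Q+q_ne_1)|=h_n|Q|\geq\frac34\,n^{-1/4}|Q|.$$
This holds for every test cube of every order $n\geq1$. Since $1/4<1/3$,
Proposition \ref{criterion} shows that $\mD$ is not rectifiable.
\end{proof}

\begin{center}
\begin{tikzpicture}[scale=0.4]
\foreach \y in {0,1,3,4,6,7}{
  \foreach \x in {0,2,...,14}{
    \fill[gray!55] (\x,\y+0.25) rectangle (\x+1,\y+0.75);}}
\foreach \y in {2,5}{\fill (0,\y+0.25) rectangle (8,\y+0.75);}
\draw (0,0) rectangle (8,8);
\draw (8,0) rectangle (16,8);
\node at (4,-1) {$Q$};
\node at (12,-1) {$Q+q_ne_1$};
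\end{tikzpicture}

Figure 1: A test cube and its neighbor (schematic). Rows of level $<n$ are gray,
and rows of level $n$ are black.
\end{center}


\sect{IV}{Almost periodicity gives unique ergodicity}
For a Delone set $\mE\subset\ZZ^d$, let $X(\mE)$ be the closure of
$\{\mE-x:x\in\ZZ^d\}$ in $\{0,1\}^{\ZZ^d}$. Each element of the closure of the
$\RR^d$-orbit of $\mE$ can be written uniquely as $E-t$, with $E\in X(\mE)$ and
$t\in[0,1)^d$. So the $\RR^d$-action is the suspension of the $\ZZ^d$-action on
$X(\mE)$, and taking the product with Lebesgue measure on $[0,1)^d$ is an affine
homeomorphism between their (nonempty) sets of invariant probability measures.
From now on we may thus work with $X(\mE)$.

\begin{lem}\label{averages}
{\em Let $\psi\colon X(\mE)\to\RR$ be continuous, and let $m\geq1$. If the
averages of $x\mapsto\psi(\mE-x)$ over all cubes of side $m$ lie in a closed
interval $I$, then $\int\psi\,d\mu\in I$ for every invariant probability measure
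$\mu$.}
\end{lem}

\begin{proof}
The function $E\mapsto m^{-d}\sum_{x\in\{0,\ldots,m-1\}^d}\psi(E-x)$ has the
same integral as $\psi$. It is continuous and takes values in $I$ on a dense
set, hence everywhere.
\end{proof}

A measure on $X(\mE)$ is determined by the integrals of the {\em cylinder
functions}, that is, the indicators $g$ of the sets $\{E:E\cap W=P\}$, where
$P\subset W\subset\ZZ^d$ and $W$ is finite. Given $g$ and $n$, call $x\in\ZZ^d$
{\em good} if $\ell(x_2+w_2)<n$ for all $w\in W$. This depends only on $x_2$
modulo $q_n$. In any cube of side $q_n$, the proportion of points that are not
good is at most $|W|h_n$.

\begin{lem}\label{unique}
{\em There is only one invariant probability measure on $X(\mD)$.}
\end{lem}

\begin{proof}
Fix $g$ and $n$. By (\ref{periodic}), the function $x\mapsto g(\mD-x)$ is
$q_n\ZZ^d$-periodic on the set of good points. These points therefore contribute
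the same amount $\alpha_n$ to its average over each cube of side $q_n$, while
the other points contribute between $0$ and $|W|h_n$. By Lemma \ref{averages},
every invariant probability measure $\mu$ satisfies
$$\alpha_n\leq\int g\,d\mu\leq\alpha_n+|W|h_n.$$
Since $h_n\to0$ by (\ref{size}), the integral does not depend on $\mu$.
\end{proof}

Lemmas \ref{repetitive}, \ref{non-rectifiable} and \ref{unique} prove the Main
Theorem.


\sect{V}{Decorating the rows to realize any Choquet simplex}
A sequence $\omega\in\{0,\ldots,s\}^{\ZZ}$ is {\em Toeplitz} if for each $y$
there is $p\geq1$ such that $\omega$ is constant on $y+p\ZZ$. We denote the
shift by $\sigma$, so that $(\sigma\omega)(y)=\omega(y+1)$. Downarowicz
\cite{Do} proved that Toeplitz sequences realize all Choquet simplices. We use
the refinement of Cortez and Petite in which an odometer factor is prescribed,
for the group $\ZZ$ and the odometer defined by $(q_n)$.

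\begin{thm}[\cite{CP}]\label{toeplitz}
{\em For every metrizable Choquet simplex $\mK$, there are $s\geq1$ and a
Toeplitz sequence $\omega\in\{0,\ldots,s\}^{\ZZ}$ whose orbit closure $Y$ has a
set of $\sigma$-invariant probability measures affinely homeomorphic to $\mK$,
and admits the odometer $\varprojlim\ZZ/q_n\ZZ$ as a topological factor.}
\end{thm}

Fix such an $\omega$. The factor map provides continuous functions
$t_n\colon Y\to\ZZ/q_n\ZZ$ such that $t_n(\sigma^y\omega)\equiv y$ modulo $q_n$.
Put $b:=2s+1$, let $\rho(x)\in\{0,\ldots,2s\}$ be the remainder of $x_1$ modulo
$b$, and define
$$\mD_\omega:=\big\{x\in\mD:\rho(x)=0\big\}\ \cup\
\big\{x\in\ZZ^d:1\leq\rho(x)\leq2\,\omega(x_2)\big\}.$$
Below we always take $n\geq b$, so that $b$ divides $q_n$. Then
(\ref{periodic}) yields the following property.
\begin{itemize}
\item[$(*)$] For points $x$ with $\ell(x_2)<n$, membership in $\mD_\omega$ is
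determined by $x_1$ and $x_2$ modulo $q_n$, together with the symbol
$\omega(x_2)$.
\end{itemize}

\begin{lem}\label{decorated}
{\em The set $\mD_\omega$ is a repetitive, non-rectifiable Delone set.}
\end{lem}

\begin{proof}
It contains $2b\ZZ\times8\ZZ\times\ZZ^{d-2}$, so it is a Delone set. Given a
ball, take $n$ so large that, for every integer point $x$ of the ball,
$\ell(x_2)<n$ and $\omega$ is constant on $x_2+q_n\ZZ$. This is possible because
each positive integer divides $q_n$ for all large $n$. By $(*)$, the contents of
the ball reappear under all translations in $q_n\ZZ^d$, and repetitivity follows
as in Lemma \ref{repetitive}.

The second set in the definition of $\mD_\omega$ is invariant under translation
by $q_ne_1$. The count in Lemma \ref{non-rectifiable}, restricted to the points
with $\rho(x)=0$, thus gives
$|\mD_\omega\cap Q|-|\mD_\omega\cap(Q+q_ne_1)|=h_n|Q|/b$ for every test cube $Q$
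of order $n$. By (\ref{size}) and Proposition \ref{criterion}, $\mD_\omega$ is
not rectifiable.
\end{proof}

\begin{lem}\label{simplex}
{\em The sets of invariant probability measures on $X(\mD_\omega)$ and on $Y$
are affinely homeomorphic.}
\end{lem}

\begin{proof}
Any $b$ consecutive sites of a row with $x_2=y$ contain either $2\omega(y)$ or
$2\omega(y)+1$ points of $\mD_\omega$. Hence the continuous map $\pi$ given by
$$\pi(E)(y):=\Big\lfloor\tfrac12\,
\big|E\cap\{je_1+ye_2:1\leq j\leq b\}\big|\Big\rfloor$$
sends $\mD_\omega-x$ to $\sigma^{x_2}\omega$. It therefore maps $X(\mD_\omega)$
onto $Y$, and $\pi(E-x)=\sigma^{x_2}\pi(E)$. So $\pi_*$ is a continuous affine
map between the two compact sets of invariant probability measures, and it
suffices to check that it is bijective.

For surjectivity, lift an invariant probability measure $\nu$ on $Y$ to any
probability measure on $X(\mD_\omega)$, and average its translates over larger
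and larger cubes. Any weak$^*$ limit point is invariant and projects to $\nu$.

For injectivity, fix a cylinder function $g$ and $n\geq b$, and put
$$G(E):=\frac1{q_n}\sum_{j=0}^{q_n-1}g(E-je_1).$$
By $(*)$, for good points $x$ the value $G(\mD_\omega-x)$ is determined by $x_2$
modulo $q_n$ and the symbols $\omega(x_2+w_2)$, $w\in W$; the dependence on
$x_1$ has been averaged out. In terms of $\eta:=\pi(\mD_\omega-x)$, these data
are $t_n(\eta)$ and the symbols $\eta(w_2)$, which are locally constant
functions of $\eta\in Y$. Hence there is a continuous
$\varphi_n\colon Y\to[0,1]$ such that $G-\varphi_n\circ\pi$ vanishes at
$\mD_\omega-x$ for every good $x$. Apply Lemma \ref{averages} to
$|G-\varphi_n\circ\pi|\leq1$, with $m=q_n$. Since $G$ and $g$ have the same
integral, every invariant probability measure $\mu$ satisfies
$$\Big|\int g\,d\mu-\int\varphi_n\,d(\pi_*\mu)\Big|\leq|W|h_n.$$
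Letting $n\to\infty$, we see that $\pi_*\mu$ determines $\int g\,d\mu$, and
hence $\mu$.
\end{proof}

Theorem \ref{toeplitz} and Lemmas \ref{decorated} and \ref{simplex} prove the
extended Main Theorem.


\end{document}
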